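\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\out}{{\rm out}}
\newcommand{\inc}{{\rm in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{String-Localized Particles of Infinite Helicity Are Free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quantum field theories in four space-time dimensions that have the Bisognano--Wichmann property and are generated from the vacuum by operators localized in semi-infinite space-like strings of finite thickness. We prove that in such a theory massless particles of infinite helicity (continuous spin) do not interact. Their incoming and outgoing creation operators coincide on all states of finite energy. Hence they scatter neither off each other nor off anything else, and they are neither emitted nor absorbed. Moreover, their asymptotic field is a free field that is local relative to the given theory. The results hold for bosons and fermions and for any multiplicity. They do not rely on perturbation theory, on asymptotic completeness, or on the existence of observables in bounded regions.
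\end{abstract}

\section{Introduction}

Relativistic quantum theory allows more kinds of particles than have been seen. Besides the massive representations of the Poincar\'e group and the massless ones of fixed helicity, Wigner's list \cite{wigner} contains massless representations in which all integer, or all half-integer, helicities occur together. They go by the names infinite helicity, infinite spin and continuous spin. Their energy is positive, so if general principles account for their absence from experiments, the reason should be sought in locality.

Locality does not forbid these particles outright. They cannot be created by point-localized fields \cite{yngvason}, but their states can be localized in space-like cones \cite{bgl}, and Mund, Schroer and Yngvason found free fields for them that are localized in semi-infinite strings \cite{msy04,msy06}. Plaschke and Yngvason \cite{py} added the half-integer case and all finite helicities. Longo, Morinelli and Rehren \cite{lmr} showed that the free theory of infinite helicity has no observables in bounded regions (see also \cite{koehler}). They also showed that, given the Bisognano--Wichmann property, such observables cannot create an infinite helicity particle from the vacuum in any theory.

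These results leave open whether the particles can interact. The string fields were suggested in \cite{msy04} as in- and out-fields of an interacting model, and \cite{lmr} allows for such a model. Schroer \cite{schroer} argued from perturbation theory that they cannot couple to ordinary matter. On the other hand, couplings, cubic vertices and scattering amplitudes for continuous spin particles have been put forward, e.g., in \cite{st,stz,metsaev,bdr,bbfs}.

In the present paper we answer the question for theories generated by strings of finite thickness. We show that the incoming and the outgoing field of an infinite helicity particle are the same operator (Theorem \ref{t1}). This excludes self-interactions as well as interactions with other matter, which may itself be only string-localized. We then show that this operator is a free field belonging to the wedge algebras of the theory (Theorem \ref{t2}). The Jost--Schroer type theorems of \cite{bbs,mund} start from the assumption that such a field exists, whereas here it is a consequence of the particle type. Conclusions of a similar form are known for massless particles in conformal theories \cite{tanimoto}, and for a massless scalar particle that is assumed not to scatter \cite{bf}.

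The reason for the result is geometric. An outgoing wave commutes with the operators localized in a wedge behind its front. The wedges bounded by a given front are permuted by the translations $z$ of the little group, and for infinite helicity these shift a wave of frequency $\omega$ in time by an amount proportional to $|z|/\omega^2$. A string that is almost parallel to the front lies in wedges with very large $|z|$, so it commutes approximately with the wave whenever the wave passes. On the other hand, the Bisognano--Wichmann property expresses the incoming field as an analytic continuation of the outgoing one. Comparing the two facts gives their equality.

The asymptotic fields are constructed in Section 3 by adapting Buchholz's collision theory \cite{b75,b77} to strings. We use energy bounds in the manner of \cite{b90,ad}. (The non-local framework of \cite{dh} requires commutators to decay in all space-like directions, which fails for strings.) Section 4 applies to all helicities, and infinite helicity enters only in Section 5. That the little group translations obstruct sharp localization is the theme of \cite{yngvason,koehler,lmr}.

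We end with a remark on scope. The definition in \cite{py} also admits fields that exist only as distributions in the string direction. A theory that has only such fields is localized in cones, and our argument does not cover it. We do not prove that the whole theory is a tensor product with the free field of Theorem \ref{t2}, and the method says nothing about finite helicities. The couplings cited above are not claimed to satisfy our assumptions. Theorem \ref{t1} says that no theory which satisfies them can realize their scattering processes.

\section{String-Localized Theories}

\subsection{Definitions}

We use the signature $(+,-,-,-)$ and scalar products that are antilinear in the first argument. A \emph{wedge} is a translate of
\[
W(\ell,\bar\ell)=\{x:\ \ell\cdot x>0>\bar\ell\cdot x\},
\]
where $\ell,\bar\ell$ are non-parallel, future-directed light-like vectors. The opposite wedge is $W(\ell,\bar\ell)'=W(\bar\ell,\ell)$. We fix
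\[
n=\tfrac1{\sqrt2}(1,0,0,1),\qquad m=\tfrac1{\sqrt2}(1,0,0,-1),\qquad W_R=W(m,n),\qquad W_L=W(n,m).
\]
The boosts $\Lambda_t$ map $n$ to $e^tn$ and $m$ to $e^{-t}m$, and the reflection $j$ maps $n$ to $-n$ and $m$ to $-m$. Both fix the $(x^1,x^2)$-plane. A \emph{string} is a set $S=O+[0,\infty)\,e$, where the \emph{base} $O$ is bounded and open and the \emph{direction} $e$ satisfies $e\cdot e=-1$.

A theory consists of a continuous unitary representation $U$ of $\RR^4\rtimes SL(2,\mathbb C)$ on a separable Hilbert space $\HH$ and of von Neumann algebras $\FF(W)$, increasing with the wedge $W$. For a string we put $\FF(S)=\bigcap_{W\supset S}\FF(W)$. The assumptions are the following.
\begin{itemize}
\item \emph{Spectrum condition}: $U(x)=e^{iP\cdot x}$, where $P=(H,\vec P)$ has spectrum in the closed forward cone. The translation invariant vectors are the multiples of a unit vector $\Omega$.
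\item \emph{Covariance}: $U(g)\FF(W)U(g)^*=\FF(gW)$.
\item \emph{(Anti-)Locality}: Let $\Gamma$ be the rotation by $2\pi$. Vectors and operators that are even or odd under $\Gamma$ are called homogeneous. Put $\sigma(X,Y)=-1$ if $X$ and $Y$ are both odd, $\sigma(X,Y)=1$ otherwise, and $[X,Y]=XY-\sigma(X,Y)YX$. Then $[X,Y]=0$ for homogeneous $X\in\FF(W)$, $Y\in\FF(W')$.
\item \emph{Cyclicity}: $\Omega$ is cyclic for $\FF(S)$ for at least one string $S$.
\item \emph{Bisognano--Wichmann property} \cite{bw}: The modular operator and conjugation of $(\FF(W_R),\Omega)$ satisfy $\Delta_R^{is}=U(\Lambda_{-2\pi s})$ and $J_RU(g)J_R=U(jgj)$.
\end{itemize}
The relation for $J_R$ follows from the other assumptions by \cite{gl}, but the reader may simply take it as given. For field operators, ``commute'' will refer to the graded bracket.

We write $B(x)=U(x)BU(x)^*$. A \emph{string operator} is a homogeneous $B\in\FF(S)$ for which $B(x)$ is smooth in norm. Its derivatives again lie in $\FF(S)$, and it preserves $D(H)$ and $\DD=\bigcap_rD(H^r)$. A string is \emph{large} if its string operators generate a dense set from $\Omega$. By covariance and smearing there are large strings of every direction, and their translates are large.

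\subsection{PCT and Duality}

We shall use two standard facts. A von Neumann subalgebra that is invariant under the modular group and for which $\Omega$ is cyclic is the whole algebra \cite{takesaki}. Likewise, a closed real subspace of a standard subspace that is invariant under the modular group and has dense complex span is the whole subspace \cite[Lemma 2.2]{lmr}.

With $Z=(1+i\Gamma)/(1+i)$, locality and the first fact give $\FF(W)'=Z\FF(W')Z^*$. The antiunitary involution $\Theta=ZJ_R$ therefore satisfies
\begin{equation}\label{pct}
\Theta U(g)\Theta=U(jgj),\qquad \Theta\FF(W)\Theta=\FF(jW),\qquad J_R=Z^*\Theta,\qquad J_L=Z\Theta ,
\end{equation}
and $\Delta_L=\Delta_R^{-1}$. We denote by $K(W)$ the closure of $\{B\Omega: B=B^*\in\FF(W)\}$.

\subsection{Massless Particles}

Let $\HH_1$ be the spectral subspace of $P$ for the light cone without its tip, and $P_1$ its projection. We identify $\RR^2$ with the $(x^1,x^2)$-plane and denote its Euclidean product by $\la\cdot,\cdot\ra$. For $z,v\in\RR^2$ put
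\[
N_zn=n,\qquad N_zm=m+z+\tfrac12|z|^2n,\qquad N_zv=v+\la z,v\ra n ,
\]
and define $M_y$ by the same formulas with $n$ and $m$ exchanged. We regard these as elements of the unipotent subgroups of $SL(2,\mathbb C)$.

Almost every light-like momentum is $p=\omega M_yn=B_pn$, where $\omega=m\cdot p$ and $B_p=M_y\Lambda_{\log\omega}$. Wigner's analysis with these standard boosts gives
\[
\HH_1=L^2(\RR^2,d^2y;\hh),\qquad \hh=L^2(\RR_+,\omega\,d\omega;\kk).
\]
Here $\kk$ carries a representation of the little group, in which $N_z$ acts as $e^{i\la z,k\ra}$ with a commuting pair $k$ of self-adjoint operators. With $(u_tf)(\omega)=e^{-t}f(e^{-t}\omega)$ we have
\begin{equation}\label{action}
(U(M_v)\psi)(y)=\psi(y-v),\quad (U(\Lambda_t)\psi)(y)=e^tu_t\psi(e^ty),\quad (\Theta\psi)(y)=\theta\psi(-y).
\end{equation}
The last formula holds with an antiunitary involution $\theta$ on $\hh$, because $\Theta$ reverses the sign of $y$ and of the shifts in $y$. Let $\EE\subset\HH$ be the Fr\'echet space of smooth vectors for $U$. A vector $\psi\in P_1\EE$ is continuous in $y$ by Sobolev's lemma, and
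\begin{equation}\label{fiber}
(U(N_z)U(x)\psi)(0)=e^{i\la z,k\ra/\omega}\,e^{i\omega\, n\cdot x}\,\psi(0).
\end{equation}
It follows from \eqref{pct} that $\theta$ commutes with $\omega$, $k$, $u_t$ and $\Gamma$.

The space $\HH_\infty\subset\HH_1$ of \emph{infinite helicity} is the spectral subspace $k\neq0$. It is invariant under $U$ and $\Theta$. It may be any direct integral of infinite helicity representations. By rotation covariance and separability, the spectral measure of $k$ on $\HH_\infty$ gives no weight to a line through the origin.

\subsection{The Main Results}

Let $\DD_1$ consist of the $\psi\in\HH_1$ with $\|\psi\|_*:=\|(1+H^{-1})\psi\|<\infty$. In Section 3 we construct, for $\psi\in\DD_1$, the asymptotic annihilation operators $a_\inc(\psi)$, $a_\out(\psi)$ and their adjoints on $D(H)$, as limits at early and late times. Each of the two families satisfies the canonical (anti-)commutation relations.

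\begin{theorem}\label{t1}
For all $\psi\in\HH_\infty\cap\DD_1$ one has $a_\out(\psi)=a_\inc(\psi)$ and $a^*_\out(\psi)=a^*_\inc(\psi)$ on $D(H)$.
\end{theorem}

Thus adding an infinite helicity particle to an arbitrary state in the remote past is the same as adding it in the remote future. In particular, a state without incoming particles of this kind has no outgoing ones. Let $V_\inc$ and $V_\out$ be the wave operators on the Fock space over $\HH_1=\HH_\infty\oplus\HH_\infty^\perp$. Then $V_\out^*V_\inc$ commutes with the creation and annihilation operators of the first tensor factor, so the scattering operator has the form $1\otimes S'$.

\begin{theorem}\label{t2}
Let $W$ be a wedge and let $\psi\in K(W)\cap\HH_\infty\cap\DD_1\cap D(H)$ be homogeneous. Then $\Phi(\psi)=a^*_\out(\psi)+a_\out(\psi)$ is essentially self-adjoint on $D(H)$, and its closure is affiliated with $\FF(W)$.
\end{theorem}

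These vectors are total in $\HH_\infty$. They include the projections onto $\HH_\infty$ of $H^2B\Omega$, for all self-adjoint string operators $B\in\FF(W)$.

\subsection{An Example}

The free fields of infinite helicity satisfy our assumptions, although they have no local observables. We indicate why; this is not needed for the proofs. Let $e_\perp$ be the $\RR^2$-component of $B_p^{-1}e$. K\"ohler's intertwiner \cite{koehler}
\[
u(p,e)(k)=\exp\Big(i\,\frac{\la k,e_\perp\ra-|k|}{p\cdot e}\Big)
\]
is analytic and bounded by one for complex $e$ with imaginary part in the forward cone, and it is a phase for real $e$. Its field therefore needs no smearing in $e$. Multiply $u$ by a Fourier mode in $\arg k$ and by the point-like intertwiner of the corresponding helicity, as is done for helicity $\frac12$ in \cite{py}. The resulting fields generate the whole one-particle space at fixed $e$. Tensor products of this theory with local theories having the Bisognano--Wichmann property are further examples.

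\section{Asymptotic Fields for Strings}

\subsection{An Energy Bound}

Let $\HH[E]$ be the subspace of energy at most $E$. Consider homogeneous operators $b_1,\dots,b_r$ which, together with their adjoints, preserve the vectors of bounded energy and are bounded on each $\HH[E]$. Assume that $b_i\HH[E]\subset\HH[E-\nu]$ for some $\nu>0$. If $[b_i,b_j^*]=c\,\delta_{ij}$, or if $r=1$ and $\|[b_1,b_1^*]\|\le c$, then
\begin{equation}\label{energy}
\sum_i\|b_i\Psi\|^2\le \frac{cE}{\nu}\,\|\Psi\|^2,\qquad \Psi\in\HH[E].
\end{equation}
The argument goes back to \cite{b90}. Let $\beta(E)$ be the best constant in \eqref{energy}, so that $\beta(E)=0$ for $E<\nu$. For $\xi_i\in\HH[E-\nu]$,
\[
\Big\|\sum_ib_i^*\xi_i\Big\|^2\le c\sum_i\|\xi_i\|^2+\sum_{i,j}|\la b_j\xi_i,b_i\xi_j\ra|\le\big(c+\beta(E-\nu)\big)\sum_i\|\xi_i\|^2 .
\]
By duality $\beta(E)\le c+\beta(E-\nu)$, and \eqref{energy} follows by induction.

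\subsection{Construction}

We represent light-like directions by $\ell=(1,\vec\ell)$ with $|\vec\ell|=1$. Functions of the direction act on $\HH_1$ by multiplication, and $\HH_1(C)$ is the subspace of directions in $C$. Let $C$ be the cap $\ell^3>\frac12$ and $e_3=(0,0,0,1)$. Let $B$ be the second time derivative of a self-adjoint string operator with direction $\pm e_3$, and let $\chi\in C_c^\infty(C)$ be real. For $t,L\ge1$ put
\begin{equation}\label{approx}
\Phi_t=\frac t{2\pi}\int d\ell\,\chi(\ell)\,(\vec\ell\cdot\nabla B)(t\ell),\qquad \Phi_{t,L}=\frac1L\int_0^L\Phi_{t+s}\,ds .
\end{equation}

\emph{Uniform bounds.} We first show that
\begin{equation}\label{uniform}
\sup_t\|\Phi_t(1+H)^{-1}\|<\infty .
\end{equation}
Take a smooth partition of unity $h_\nu(E)=h(E/\nu)$, $\nu\in2^{\mathbb Z}$, on $(0,\infty)$, with $\supp h\subset(\frac12,2)$. Write $h_\nu(E)=\int ds\,\check h_\nu(s)e^{isE}$ and $B_\nu^*=\int ds\,\check h_\nu(s)B(s,\vec0)$. Then $B_\nu$ lowers the energy by at least $\nu/2$. Partial integration gives $\|B_\nu\|\le c\min(\nu^2,\nu^{-1})$ and $B=\sum_\nu(B_\nu+B_\nu^*)$ in norm, and the same holds for the derivatives of $B$.

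Two strings parallel to $e_3$ are separated by a wedge as soon as their distance $|x_\perp|$ in the $(x^1,x^2)$-plane exceeds their time difference by a constant. Hence, for $x^0=0$,
\[
\|[\partial_iB_\nu,\partial_jB_\nu^*(x)]\|\le c\min(\nu^4,\nu^{-2})\,\big(1+\min(\nu,1)|x_\perp|\big)^{-3}.
\]
Let $b_\nu$ be the contribution of $B_\nu$ to $\Phi_t$. On $C$ the measure $d\ell$ is comparable to $d\ell^1d\ell^2$, so $\|[b_\nu,b_\nu^*]\|\le c\min(\nu^2,\nu^{-2})$ uniformly in $t$. By \eqref{energy}, both $b_\nu$ and $b_\nu^*$ are bounded on $\HH[E]$ by $c\min(\nu^{1/2},\nu^{-1})(1+E)^{1/2}$. Summing over $\nu$ and over dyadic values of $E$ gives \eqref{uniform}. Applied to the time derivatives of $B$, this shows that $\Phi_t$ is uniformly bounded from $D(H^{r+1})$ to $D(H^r)$.

\emph{The limit.} On the vacuum $\Phi_t\Omega=\mu(t\vec P)e^{itH}B\Omega$, where by stationary phase
\[
\mu(\vec p)=\frac1{2\pi i}\int d\ell\,\chi(\ell)\,(\vec\ell\cdot\vec p)\,e^{-i\vec\ell\cdot\vec p}
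=\chi\Big(\frac{\vec p}{|\vec p|}\Big)e^{-i|\vec p|}+\chi\Big(-\frac{\vec p}{|\vec p|}\Big)e^{i|\vec p|}+O(|\vec p|^{-1}).
\]
The function $\mu$ is bounded and $\mu(0)=0$. By dominated convergence,
\begin{equation}\label{onvac}
\Phi_{t,L}\Omega\to\psi:=\chi P_1B\Omega\qquad(t,L\to\infty)
\end{equation}
in the graph norm of every power of $H$.

Let $Y$ and $B$ be string operators with bases $O_Y,O_B$ and directions $e_Y,e_B$. We call $Y$ \emph{later than $B$ in the direction $\ell$} if
\begin{enumerate}
\item[(i)] $e_Y\in W(\ell,\bar\ell)$ and $e_B\in W(\bar\ell,\ell)$ for some $\bar\ell$, and
\item[(ii)] $\ell\cdot x>\ell\cdot x'$ for all $x\in\overline{O_Y}$, $x'\in\overline{O_B}$.
\end{enumerate}
This is an open and Poincar\'e invariant condition. It implies that, for large $t$, a translate of $W(\ell,\bar\ell)$ separates $Y$ from $B(t\ell)$. If it holds on $\supp\chi$, then $[\Phi_t,Y]=0$ for large $t$.

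Now let $e_B=e_3$. The condition holds on all of $\overline C$, with $\bar\ell=(1,-\vec\ell)$, if $e_Y=-e_3$ and $O_Y$ lies far enough in the future. For such $Y$ we get $\Phi_{t,L}Y\Omega\to\sigma(B,Y)Y\psi$, and the vectors $Y\Omega$ are total. By \eqref{uniform}, $\Phi_{t,L}\Psi$ therefore converges weakly for every $\Psi\in D(H)$. The limit is a symmetric operator that preserves $\DD$ and commutes with every string operator that is later than $B$ on $\supp\chi$. Its values on the vectors $Y\Omega$ show that it depends only on $\psi$, and real-linearly. We call it $\Phi(\psi)$. The admissible $\psi$ form a translation invariant set that is total in $\HH_1(C)$.

\emph{Commutation relations.} We show that
\begin{equation}\label{ccr}
[\Phi(\psi),\Phi(\psi')]=\la\psi,\psi'\ra-\sigma(\psi,\psi')\la\psi',\psi\ra\qquad\text{on }\DD .
\end{equation}
For fixed $s,s'$ write $[\Phi_{t+s},\Phi'_{t+s'}]\Omega=\int d\ell\,U((t+s)\ell)\,\xi_t(\ell)$, where
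\[
\xi_t(\ell)=\frac{(t+s)(t+s')}{4\pi^2}\,\chi(\ell)\int d\ell'\,\chi'(\ell')\,\big[\vec\ell\cdot\nabla B,\ (\vec\ell'\cdot\nabla B')\big((t+s')\ell'-(t+s)\ell\big)\big]\Omega .
\]
By locality only $|\vec\ell'-\vec\ell|\le c/t$ contributes. Rescaling $\vec\ell'-\vec\ell$ by $t$ shows that $\xi_t$ converges uniformly to a continuous function $\xi$.

For continuous scalar $\varphi$ and $\vec p\ne0$ we have $\int d\ell\,\varphi(\ell)e^{-it\vec\ell\cdot\vec p}\to0$. By Lorentz covariance and separability, the spectral subspace $\vec P=0$ is $\mathbb C\Omega$. Approximating $\xi$ by finite sums, we see that the component of $[\Phi_{t,L},\Phi'_{t,L}]\Omega$ orthogonal to $\Omega$ tends to zero as $t\to\infty$ at fixed $L$. Since \eqref{onvac} is a strong limit, $[\Phi(\psi),\Phi(\psi')]\Omega$ is a multiple of $\Omega$. The commutator commutes with the operators $Y$ above, so it is that multiple on a dense set. By taking adjoints it is that multiple on $\DD$. This proves \eqref{ccr}.

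\emph{Creation operators.} For $h\in C_c^\infty((0,\infty))$ put
\[
a^*(h(H)\psi)=\int ds\,\check h(s)\,\Phi(e^{isH}\psi).
\]
If $b^*$ is a homogeneous complex linear combination of such operators, then $b$ lowers the energy, and $[b,b^*]=\|b^*\Omega\|^2$ by \eqref{ccr}. By \eqref{energy}, $b$ vanishes if $b^*\Omega=0$. So $a^*(\psi)$ is well defined and linear in $\psi$, and $a^*(\psi)\Omega=\psi$, $a(\psi)\Omega=0$,
\begin{equation}\label{can}
[a(\psi),a^*(\psi')]=\la\psi,\psi'\ra,\qquad [a(\psi),a(\psi')]=0 .
\end{equation}
If $\psi$ has energy at least $\nu$, then $a(\psi)$ is bounded by $(E/\nu)^{1/2}\|\psi\|$ on $\HH[E]$. Dyadic summation extends the operators to $\psi\in\HH_1(C)\cap\DD_1$, with
\begin{equation}\label{bound}
\|a(\psi)\Psi\|+\|a^*(\psi)\Psi\|\le c\,\|\psi\|_*\,\|(1+H)\Psi\| .
\end{equation}
The bounds on the $b_\nu$ are summable uniformly in $t$, so $\Phi(\psi)=a^*(\psi)+a(\psi)$ for the vectors \eqref{onvac}. From now on this formula defines $\Phi(\psi)$ in general.

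\subsection{Uniqueness}

We now show that the result does not depend on the frame or on the string direction. For $A\in SL(2,\mathbb C)$ put $a^A(\psi)=U(A)a(U(A)^*\psi)U(A)^*$, which is defined for directions in $AC$. Fix a small cap $C_0$ with closure in $C$. Let $A$ be so close to the identity that $\overline{C_0}\subset AC$ and $Ae_3\in W((1,-\vec\ell),\ell)$ for all $\ell\in\overline{C_0}$. We claim that $a^A=a$ on $\HH_1(C_0)\cap\DD_1$.

By \eqref{can}, the map $\psi\otimes\psi'\mapsto a^{A*}(\psi)\psi'$ extends to a bounded operator $V^A$ on $\HH_1(C_0)\otimes\HH_1(C_0)$. Let $C_1,C_2\subset C_0$ be caps with disjoint closures. Let $Y_t$ be the operator $\Phi_{t,t}$ of \eqref{approx}, formed with the direction $-e_3$ and a function supported in $C_2$. Then $Y_t\Omega$ converges in graph norm to a vector $\psi'$, and these vectors are total in $\HH_1(C_2)$.

Let $\psi=\chi P_1B\Omega$ be one of the vectors from which $a^A$ is built, with $\supp\chi\subset C_1$. The product $\ell\cdot\ell'$ is bounded below by a positive constant on $C_1\times C_2$. So for large $t$ the string operators that make up $Y_t$ are later than $B$ on $\supp\chi$, and
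\[
\sigma(\psi,\psi')\,Y_t\psi=\Phi^A(\psi)Y_t\Omega\to V^A(\psi\otimes\psi').
\]
For $\Psi\in D(H)$ the functionals $\psi\mapsto\la\Psi,Y_t\psi\ra$ are uniformly bounded by \eqref{uniform}. Hence the limit formula, tested against $\Psi$, holds for all homogeneous $\psi\in\HH_1(C_1)$. Its left side does not involve $A$. Products with disjoint sets of directions are total in the tensor product, so $V^A=V^1$.

Now let $\psi$ and $\psi'$ be vectors from which $a$ and $a^A$, respectively, are built, with directions in $C_0$. Since $V^A=V^1$ is graded symmetric, $[\Phi(\psi),\Phi^A(\psi')]\Omega$ is the right side of \eqref{ccr} times $\Omega$. Both fields commute with a string operator of direction $-e_3$ far in the future, so the commutator is that number on $\DD$. Smearing in time and using continuity, we obtain $[a(\varphi),a^{A*}(\varphi)]=\|\varphi\|^2$ for homogeneous $\varphi\in\HH_1(C_0)$ with compact energy support in $(0,\infty)$. Thus $b=a(\varphi)-a^A(\varphi)$ satisfies $[b,b^*]=0$, and $b=0$ by \eqref{energy}. This proves the claim.

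For a given direction $\ell$, the set of $A$ with $\ell\in AC$ is connected, because $C$ and the stabilizer of a direction are connected. By the claim, all these $a^A$ agree near $\ell$. A partition of unity therefore defines $a_\out(\psi)$ for all $\psi\in\DD_1$.

\subsection{Properties of the Asymptotic Fields}

Any two directions lie in a common cap $AC$, so $a_\out$ satisfies \eqref{can} and \eqref{bound}. By construction
\begin{equation}\label{cov}
U(g)a_\out(\psi)U(g)^*=a_\out(U(g)\psi).
\end{equation}
Let $B$ be a self-adjoint string operator of any direction, $v\in\RR^4$, and $\chi$ a smooth real function of the direction. Then
\begin{equation}\label{later}
[\Phi_\out(\chi\,(v\cdot P)^2P_1B\Omega),Y]=0\quad\text{on $D(H)$ if $Y$ is later than $B$ on }\supp\chi .
\end{equation}
Indeed, (i) gives $\ell\cdot e_B<0$ on $\supp\chi$. After a partition of unity and a Lorentz transformation we may thus assume $e_B=e_3$ and $\supp\chi\subset C$. The vector is then of the form \eqref{onvac}, since $(v\cdot P)^2=(v\cdot\ell)^2H^2$ on $\HH_1$.

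The incoming operators $a_\inc(\psi)$ are obtained in the same way from \eqref{approx} for $t\to-\infty$, with strings of direction $-e_3$. The product of $\Theta$ with a rotation by $\pi$ implements $x\mapsto-x$ and carries one construction into the other. Hence $a_\inc$ also satisfies \eqref{can}, \eqref{bound} and \eqref{cov}, and
\begin{equation}\label{inout}
\Theta a_\out(\psi)\Theta=a_\inc(\Theta\psi).
\end{equation}

\section{Asymptotic Fields for a Fixed Direction}

\subsection{Restriction to a Light Ray}\label{ray}

We show that on smooth vectors the annihilation operators can be evaluated at the sharp direction $n$. Here $a$ stands for either $a_\out$ or $a_\inc$. Put
\[
w(\omega)=\Big(\frac{i\omega}{1+i\omega}\Big)^2,
\]
and give $\hh_w=w\hh$ the norm $\|w^{-1}f\|$. On $\HH_1$ we have $|w|\le c\min(1,H)$.

Apply \eqref{energy} to orthonormal systems with energy in $[\nu,2\nu]$ and sum dyadically. This shows that $\psi\mapsto a(w\psi)\Psi$ has Hilbert--Schmidt norm at most $c\|(1+H)\Psi\|$. Hence there is a bounded map
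\[
\mathbf a:D(H)\to\HH_1\otimes\HH=L^2(\RR^2;\hh\otimes\HH),\qquad a(w\psi)\Psi=(\la\psi|\otimes1)\,\mathbf a\Psi .
\]
Since $M_v$ preserves $\omega$, this map intertwines $U(M_v)$ with $U(M_v)\otimes U(M_v)$. So $U(M_v)$ acts by shifts on the function $y\mapsto(1\otimes U(M_y)^*)(\mathbf a\Psi)(y)$. For $\Psi\in\EE$ this function has two derivatives in $L^2$ and is therefore continuous. We define
\[
\hat a(wg)\Psi=(\la g|\otimes1)(\mathbf a\Psi)(0).
\]
The map $(f,\Psi)\mapsto\hat a(f)\Psi$ is continuous from $\hh_w\times\EE$ to $\HH$. For real $\chi\in C_c^\infty(\RR^2)$,
\begin{equation}\label{recover}
a(\chi\otimes f)\Psi=\int d^2y\,\chi(y)\,U(M_y)\,\hat a(f)\,U(M_y)^*\Psi .
\end{equation}
If $\int\chi=1$ and $\chi_\varepsilon=\varepsilon^{-2}\chi(\cdot/\varepsilon)$, then $a(\chi_\varepsilon\otimes f)\Psi\to\hat a(f)\Psi$ in norm as $\varepsilon\to0$. With \eqref{action}, \eqref{cov} and \eqref{inout} this gives
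\begin{equation}\label{hatcov}
U(\Lambda_t)\hat a(f)=\hat a(e^{-t}u_tf)U(\Lambda_t),\qquad \Theta\hat a_\out(f)\Theta=\hat a_\inc(\theta f).
\end{equation}

\subsection{Early Wave Functions}\label{early}

Let $K\subset\hh$ consist of the $g$ for which $t\mapsto u_tg$ extends continuously to $0\le\operatorname{Im}t\le\pi$, analytically in the interior, with
\[
u_{i\pi}g=-Z^*\theta g .
\]
This is a standard subspace with modular operator $\delta=u_{2\pi i}$. Its elements are analytic in the lower half of the $\omega$-plane. It is preserved by $\Gamma$ and by bounded real functions of $k$. It is also preserved by $e^{-i\omega s}$ for $s\ge0$, by $(1+i\omega)^{-1}$ and by $w$, because these functions are bounded in the lower half plane and go into their conjugates under $\omega\mapsto-\omega$. We now show that $K$ is generated by operators in $W_R$.

For $W=W_R$ or $W_L$ let $\mathcal S(W)$ be the set of operators
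\[
B=\int dg\,\varphi(g)\,U(g)B_0U(g)^* .
\]
Here $\varphi$ is a real, smooth, compactly supported function on the group, and $B_0\in\FF(S)$ is self-adjoint and homogeneous. We require that the direction and the closed base of $gS$ lie in $W$ for all $g\in\supp\varphi$. Such a $B$ is an integral of string operators over a compact subset of $SL(2,\mathbb C)$.

The vectors $B\Omega$ are total in $\EE$. To see this, let $\lambda$ be a continuous functional on $\EE$ that vanishes on them, and choose a large $S$ with direction and closed base in $W$. For $\varphi$ supported near the identity, $\lambda\circ U(\varphi)$ is continuous on $\HH$ and vanishes on $\FF(S)\Omega$, so it is zero. Letting $\varphi$ tend to the delta function gives $\lambda=0$.

For $B\in\mathcal S(W_R)$ the function $U(\Lambda_t)B\Omega$ extends to $0\le\operatorname{Im}t\le\pi$, with the value $J_RB\Omega=Z^*\Theta B\Omega$ at $t=i\pi$. This holds in the topology of $\EE$, because all derivatives of $B$ lie in $\FF(W_R)$ and the adjoint action of $\Lambda_t$ on the Lie algebra is entire in $t$. By \eqref{action}, $(P_1B\Omega)(0)\in K$. These vectors are total in $\hh$ and their real span is invariant under $u_t$. By Section 2.2, their real span is dense in $K$.

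\subsection{Commutation with Strings}\label{comm}

Put
\[
K_{z,u}=e^{i\la z,k\ra/\omega}\,e^{-i\omega u}K,\qquad z\in\RR^2,\ u\in\RR .
\]
Let $Y$ be a string operator with base $O$ and direction $e$, and let $\chi\in C_c^\infty(\RR^2)$ be real. Suppose that for all $y\in\supp\chi$
\begin{equation}\label{geo}
e\in M_yN_zW_L\qquad\text{and}\qquad M_yn\cdot x>-u\quad\text{for }x\in\overline O .
\end{equation}
We show that then
\begin{equation}\label{commutes}
[\Phi_\out(\chi\otimes wg),Y]=0\qquad\text{for all homogeneous }g\in K_{z,u}.
\end{equation}

Let $\gamma$ be the translation by $-um$ followed by $N_z$. By \eqref{fiber}, \eqref{bound} and Section \ref{early}, it suffices to treat $g=(U(\gamma)P_1B\Omega)(0)$ with $B\in\mathcal S(W_R)$. Put $\psi=U(\gamma)wP_1B\Omega$. Near $y=0$ this is a continuous function with values in $\hh_w$, and $\psi(0)=wg$.

Since $w(\omega)=-\omega^2\int_0^\infty ds\,se^{-s}e^{-i\omega s}$, the vector $U(M_y)\psi$ is a real superposition of vectors $(v\cdot P)^2P_1B'\Omega$. Each $B'$ is a string operator whose direction lies in $M_yN_zW_R$ and on whose closed base $M_yn\cdot x<-u$. By \eqref{geo}, $Y$ is later than $B'$ in the direction $M_yn$. By compactness this remains true in the directions $M_{y+y'}n$ for small $y'$, uniformly in $y$ and $B'$. The integral over $s$ causes no problem here, as it only moves $B'$ into the past.

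Let $\eta_\varepsilon$ be a smooth real approximate identity on $\RR^2$. By \eqref{later}, $\Phi_\out(U(M_y)\eta_\varepsilon\psi)$ commutes with $Y$ for small $\varepsilon$ and all $y\in\supp\chi$. Finally,
\[
\int d^2y\,\chi(y)\,U(M_y)\eta_\varepsilon\psi\to\chi\otimes wg
\]
in the norm $\|\cdot\|_*$, which proves \eqref{commutes}.

\subsection{A Relation between Incoming and Outgoing Fields}\label{rel}

Let $B\in\mathcal S(W_L)$, let $f\in wK$ be homogeneous, and put $\alpha_\out=\hat a_\out(f)B\Omega$ and $\alpha_\inc=\hat a_\inc(f)B\Omega$. We show that for all self-adjoint $Y\in\FF(W_R)$ with the parity of these vectors
\begin{equation}\label{modular}
\la Y\Omega,\alpha_\out\ra=\sigma(f,B)\,\sigma(Y,Y)\,\la\alpha_\inc,Y\Omega\ra .
\end{equation}

By \eqref{hatcov} we have, for real $t$,
\[
U(\Lambda_t)\alpha_\out=\hat a_\out(e^{-t}u_tf)\,U(\Lambda_t)B\Omega .
\]
The function $U(\Lambda_t)B\Omega$ extends to $-\pi\le\operatorname{Im}t\le0$ in $\EE$, with the value $Z\Theta B\Omega$ at $-i\pi$. The function $e^{-t}u_tf$ extends to $0\le\operatorname{Im}t\le\pi$ in $\hh_w$, because $w(e^{-t}\omega)/w(\omega)$ is bounded in $\omega$, locally uniformly in $t$ in that strip. Its value at $i\pi$ is $Z^*\theta f$.

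As $\hat a$ is antilinear in $f$, the right side therefore extends analytically to the lower strip. Hence $\alpha_\out\in D(\Delta_L^{1/2})$, and by \eqref{pct} and \eqref{hatcov}
\[
J_L\Delta_L^{1/2}\alpha_\out=Z\Theta\,\hat a_\out(Z^*\theta f)\,Z\Theta B\Omega=Z\,\hat a_\inc(Zf)\,Z^*B\Omega=\sigma(f,B)\,\alpha_\inc .
\]
The last step uses $Z=1$ on even and $Z=-i$ on odd vectors. The operator $ZYZ^*$ is self-adjoint and lies in $\FF(W_L)'$, so
\[
\la J_L\Delta_L^{1/2}\alpha_\out,ZY\Omega\ra=\la ZY\Omega,\alpha_\out\ra .
\]
Since $Z^2Y\Omega=\sigma(Y,Y)Y\Omega$, this is \eqref{modular}.

The same proof, with \eqref{bound}, \eqref{cov} and \eqref{inout}, gives \eqref{modular} also when $\hat a(f)$ is replaced by $a(\psi)$. In this version $\psi\in w\,(K(W_R)\cap\HH_1)$ is homogeneous and $B$ is any self-adjoint string operator in $\FF(W_L)$. The continuation of $U(\Lambda_t)B\Omega$ is then taken in the graph norm of $H$.

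\section{The Case of Infinite Helicity}

\subsection{Strings along a Wave Front}\label{front}

Let $e=(0,1,0,0)$, so that $n\cdot e=0$. Fix a large string $S=O+[0,\infty)e$ with $\overline O\subset W_R$. Since $e$ lies in the edge of $W_R$, we have $S\subset W_R$. Choose $u>0$ with $M_yn\cdot x>-u$ for $x\in\overline O$ and $|y|\le1$.

Every $k\in\RR^2$ that is not a multiple of $e$ has a compact neighborhood $\Sigma$ for which there are a unit vector $\hat z$ and $c_0>0$ with
\begin{equation}\label{sector}
\la\hat z,e\ra>0,\qquad \la\hat z,k\ra\le-c_0\quad\text{on }\Sigma .
\end{equation}
For such $\Sigma$ and homogeneous $g_0\in K$ put
\begin{equation}\label{f}
g=(1+i\omega)^{-3}\,1_\Sigma(k)\,g_0,\qquad f=w\,e^{-i\omega u}g .
\end{equation}
Then $f\in wK$, and these $f$ are total in the part $k\ne0$ of $\hh_w$. Choose a real $\chi\in C_c^\infty(\RR^2)$ with integral one and support in $\{|y|<1,\ \la y,e\ra<0\}$, and put $F_\varepsilon=\chi_\varepsilon\otimes f$.

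We show that for every string operator $Y\in\FF(S)$, as $\varepsilon\to0$,
\begin{equation}\label{blind}
\|a_\out(F_\varepsilon)Y\Omega\|\to0,\qquad \|a^*_\out(F_\varepsilon)Y\Omega-\sigma(f,Y)\,YF_\varepsilon\|\to0 .
\end{equation}

Put $z=\varepsilon^{-1/2}\hat z$. We have $M_y^{-1}e=e-\la y,e\ra m$. Thus for $y\in\supp\chi_\varepsilon$ and small $\varepsilon$,
\begin{align*}
n\cdot M_y^{-1}e&=-\la y,e\ra>0,\\
N_zm\cdot M_y^{-1}e&=-\la z,e\ra+\tfrac12|\la y,e\ra|\,|z|^2\le-\varepsilon^{-1/2}\la\hat z,e\ra+\tfrac12<0 .
\end{align*}
So \eqref{geo} holds for $\chi_\varepsilon$, and \eqref{commutes} applies to $K_{z,u}$.

Next we show that both $g$ and $ig$ are close to $K_{z,0}$. Every $\xi\in D(\delta^{1/4})$ satisfies
\begin{equation}\label{dist}
\operatorname{dist}(\xi,K)\le2\|\delta^{1/4}\xi\| .
\end{equation}
Indeed, let $\xi_1$ be the spectral component of $\xi$ with $\delta\le1$, and let $S_K$ be the Tomita operator of $K$. Then $\xi_1+S_K\xi_1\in K$, and both $\|\xi-\xi_1\|$ and $\|S_K\xi_1\|=\|\delta^{1/2}\xi_1\|$ are at most $\|\delta^{1/4}\xi\|$.

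The operator $\delta^{1/4}=u_{i\pi/2}$ continues $\omega$ to $-i\omega$. By \eqref{sector}, the function $e^{-i\la z,k\ra/\omega}$ is bounded in the lower half plane for $k\in\Sigma$. Therefore
\[
\big\|\delta^{1/4}e^{-i\la z,k\ra/\omega}g\big\|=\big\|e^{\la z,k\ra/\omega}(1+\omega)^{-3}1_\Sigma(k)\,\delta^{1/4}g_0\big\|\le c\,|z|^{-3}=c\,\varepsilon^{3/2}.
\]
It is here that $k\ne0$ is used. By \eqref{dist}, for $\lambda=1$ and $\lambda=i$ there is a $g_\lambda\in K_{z,0}$, with the parity of $g$, such that $\|\lambda g-g_\lambda\|\le c\,\varepsilon^{3/2}$.

Put $G_\lambda=\chi_\varepsilon\otimes we^{-i\omega u}g_\lambda$. Then $\Phi_\out(G_\lambda)$ commutes with $Y$ by \eqref{commutes}. Since $\|\chi_\varepsilon\|_2=O(\varepsilon^{-1})$, we have $\|\lambda F_\varepsilon-G_\lambda\|_*=O(\varepsilon^{1/2})$. With \eqref{bound} this gives
\[
\big\|\big(\lambda a_\out^*(F_\varepsilon)+\bar\lambda a_\out(F_\varepsilon)\big)Y\Omega-\lambda\,\sigma(f,Y)\,YF_\varepsilon\big\|=O(\varepsilon^{1/2}),\qquad\lambda=1,i .
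\]
The two cases together yield \eqref{blind}.

\subsection{Absence of Scattering}

We now prove Theorem \ref{t1}. Take $f$ as in \eqref{f} and $B\in\mathcal S(W_L)$, and define $\alpha_\out$, $\alpha_\inc$ as in Section \ref{rel}. Let $Y\in\FF(S)$ be a self-adjoint string operator with the parity of these vectors. We compute the limit of $\la F_\varepsilon,BY\Omega\ra$ in two ways.

For small $\varepsilon$, the string operators that make up $B$ satisfy \eqref{geo} on $\supp\chi_\varepsilon$, with $z=0$ and with $u$ replaced by $0$. Since $f\in wK$, the field $\Phi_\out(F_\varepsilon)$ commutes with $B$. Using Section \ref{ray} and the first part of \eqref{blind}, we get
\begin{align*}
\la F_\varepsilon,BY\Omega\ra&=\sigma(f,B)\Big(\la a_\out(F_\varepsilon)B\Omega,Y\Omega\ra+\la B\Omega,a_\out(F_\varepsilon)Y\Omega\ra\Big)\\
&\to\sigma(f,B)\,\la\alpha_\out,Y\Omega\ra .
\end{align*}
On the other hand, $B$ and $Y$ lie in opposite wedges and commute. By the second part of \eqref{blind},
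\begin{align*}
\la F_\varepsilon,BY\Omega\ra&=\sigma(B,Y)\,\sigma(f,Y)\,\la a_\out^*(F_\varepsilon)Y\Omega,B\Omega\ra+o(1)\\
&\to\sigma(Y,Y)\,\la Y\Omega,\alpha_\out\ra .
\end{align*}
Hence
\[
\la Y\Omega,\alpha_\out\ra=\sigma(f,B)\,\sigma(Y,Y)\,\la\alpha_\out,Y\Omega\ra .
\]
This is \eqref{modular} with $\alpha_\out$ in place of $\alpha_\inc$. So $\alpha_\out-\alpha_\inc$ is orthogonal to all $Y\Omega$, and $\alpha_\out=\alpha_\inc$ because $S$ is large.

The vectors $B\Omega$ are total in $\EE$, and the vectors \eqref{f} are total in the part $k\neq0$ of $\hh_w$. By continuity, $\hat a_\out(f)=\hat a_\inc(f)$ on $\EE$ for all $f$ in that part. By \eqref{recover}, $a_\out(\chi\otimes f)=a_\inc(\chi\otimes f)$ on $\EE$ for all real $\chi\in C_c^\infty(\RR^2)$. The vectors $\chi\otimes f$ are total in $\HH_\infty\cap\DD_1$ for the norm $\|\cdot\|_*$, and $\EE$ is a core for $H$. The theorem follows from \eqref{bound} and by taking adjoints. \qed

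\subsection{Locality of the Free Field}

It remains to prove Theorem \ref{t2}. From now on all wave functions have $k\ne0$, and we drop the labels in and out. Let $B$ and $Y$ be self-adjoint string operators that commute and have opposite directions $e$ and $-e$. We first show that
\begin{equation}\label{double}
T(\psi):=\la\Omega,[[\Phi(\psi),B],Y]\Omega\ra=0\qquad\text{for all homogeneous }\psi\in\HH_\infty\cap\DD_1 .
\end{equation}

The functional $T$ is real-linear and continuous. By the Jacobi identity it is symmetric in $B$ and $Y$ up to a sign, so it vanishes if $\Phi(\psi)$ commutes with $B$ or with $Y$. The directions with $\ell\cdot e=0$ form a null set. Using the symmetry, a partition of unity and Lorentz covariance, we may therefore assume that $e\in W_L$ and $\psi=\chi\otimes wg$, with real $\chi$ supported near $y=0$.

The operator $\Theta Y\Theta$ also has its direction in $W_L$. So there are $u,r>0$ such that \eqref{geo} holds for $B$ and for $\Theta Y\Theta$, for all small $y$ and all $|z|\le r$. By \eqref{commutes}, $\Phi(\psi)$ commutes with $B$ if $g\in K_{z,u}$. By \eqref{inout} and Theorem \ref{t1}, it commutes with $Y$ if $g\in(\bar w/w)\,\theta K_{z,u}$. It thus suffices to show that these real subspaces, for $|z|\le r$, have dense real span.

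Let $\xi$ be orthogonal to all of them with respect to $\operatorname{Re}\la\cdot,\cdot\ra$. A vector that is real-orthogonal to $K$ lies in $D(\delta^{-1/2})$, and one that is real-orthogonal to $\theta K$ lies in $D(\delta^{1/2})$. Hence, for $|z|\le r$, the functions
\[
e^{i\omega u}\,e^{-i\la z,k\ra/\omega}\,\xi(\omega)\qquad\text{and}\qquad\Big(\frac{1-i\omega}{1+i\omega}\Big)^2e^{-i\omega u}\,e^{i\la z,k\ra/\omega}\,\xi(\omega)
\]
extend analytically to the upper and the lower half plane, respectively. Their norms in $L^2(|\omega|\,d|\omega|;\kk)$ along rays are uniformly bounded.

Take first $z=0$. By Morera's theorem $\xi$ is analytic in $\{0<|\omega|<1,\ |\arg\omega|<\pi\}$. By the mean value inequality, $\|\xi(\omega)\|\le c/|\omega|$ for $|\omega|\le\frac12$, $|\arg\omega|\le\frac\pi2$. Now let $\kappa\in\kk$ have $k$-spectrum in a small neighborhood of some $k_0\neq0$, and take $z=-rk_0/|k_0|$. The function $\varphi(\zeta)=\la\kappa,\xi(1/\zeta)\ra$ is analytic and polynomially bounded for $\operatorname{Re}\zeta\ge2$. The two extensions above give
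\[
|\varphi(\zeta)|\le c\,|\zeta|\,e^{-c'|\operatorname{Im}\zeta|}\qquad\text{on }\operatorname{Re}\zeta=2,
\]
with $c'>0$. A bounded analytic function on a half plane that decays exponentially along the boundary is zero, since otherwise the logarithm of its modulus would be Poisson integrable. Applied to $\varphi(\zeta)/\zeta$, this gives $\varphi=0$. The vectors $\kappa$ are total, so $\xi=0$ and \eqref{double} is proved.

By covariance it suffices to prove Theorem \ref{t2} for $W=W_R$. Let $e=(0,1,0,0)$. Let $B$ have direction $e$ and base in $W_L$, and let $Y$ have direction $-e$ and base in $W_R$. Take the total parity of $\psi$, $B$ and $Y$ to be even. The part of \eqref{double} that is antilinear in $\psi$ reads
\[
\la B\psi,Y\Omega\ra=\sigma(\psi,B)\,\la B\Omega,a(\psi)Y\Omega\ra+\sigma(Y,Y)\,\la Y\Omega,a(\psi)B\Omega\ra .
\]
For $\psi\in w\,(K(W_R)\cap\HH_\infty)$, the second version of \eqref{modular} turns the last term into $\sigma(\psi,B)\la a(\psi)B\Omega,Y\Omega\ra$. As the vectors $Y\Omega$ are total in the subspace of their parity, we obtain
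\begin{equation}\label{local}
\Phi(\psi)B\Omega=\sigma(\psi,B)\,B\psi .
\end{equation}
This extends to all homogeneous $\psi\in K(W_R)\cap\HH_\infty\cap\DD_1$. Indeed, the vectors $w(\omega/\lambda)\psi$ are of the previous form and converge to $\psi$ in $\|\cdot\|_*$ as $\lambda\downarrow0$.

The string operators with direction $e$ and base in $W_L$ span a $*$-algebra $\mathcal B$. It is invariant under the boosts $\Lambda_t$ and has $\Omega$ as a cyclic vector, so $\mathcal B''=\FF(W_L)$ by Section 2.2. The space $\mathcal B\Omega$ is dense and invariant under the translations by $x\in W_L$. Its closure in the graph norm of $H$ thus contains all vectors smeared with test functions supported in $W_L$, so it is a core for $H$. Applying \eqref{local} to products, we conclude that $\Phi(\psi)$ commutes with $\mathcal B$ on $D(H)$.

Finally, let $\psi\in D(H)$. By \eqref{bound}, both $\Phi(\psi)$ and $i[H,\Phi(\psi)]=\Phi(iH\psi)$ are symmetric operators bounded relative to $1+H$. By Nelson's commutator theorem \cite[Theorem X.37]{rs}, $\Phi(\psi)$ is essentially self-adjoint on $D(H)$. Its closure commutes in the ordinary sense with $Z\mathcal BZ^*$. It is therefore affiliated with $(Z\FF(W_L)Z^*)'=\FF(W_R)$. \qed

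\begin{thebibliography}{99}
\small
\bibitem{wigner} E.~Wigner, On unitary representations of the inhomogeneous Lorentz group, Ann. Math. 40 (1939) 149.
\bibitem{yngvason} J.~Yngvason, Zero-mass infinite spin representations of the Poincar\'e group and quantum field theory, Commun. Math. Phys. 18 (1970) 195.
\bibitem{bgl} R.~Brunetti, D.~Guido, R.~Longo, Modular localization and Wigner particles, Rev. Math. Phys. 14 (2002) 759.
\bibitem{msy04} J.~Mund, B.~Schroer, J.~Yngvason, String-localized quantum fields from Wigner representations, Phys. Lett. B 596 (2004) 156.
\bibitem{msy06} J.~Mund, B.~Schroer, J.~Yngvason, String-localized quantum fields and modular localization, Commun. Math. Phys. 268 (2006) 621.
\bibitem{py} M.~Plaschke, J.~Yngvason, Massless, string localized quantum fields for any helicity, J. Math. Phys. 53 (2012) 042301.
\bibitem{lmr} R.~Longo, V.~Morinelli, K.-H.~Rehren, Where infinite spin particles are localizable, Commun. Math. Phys. 345 (2016) 587.
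\bibitem{koehler} C.~K\"ohler, On the localization properties of quantum fields with zero mass and infinite spin, PhD thesis, Universit\"at Wien (2015).
\bibitem{schroer} B.~Schroer, Wigner's infinite spin representations and inert matter, arXiv:1601.02477.
\bibitem{st} P.~Schuster, N.~Toro, On the theory of continuous-spin particles: wavefunctions and soft-factor scattering amplitudes, JHEP 09 (2013) 104.
\bibitem{stz} P.~Schuster, N.~Toro, K.~Zhou, Interactions of particles with ``continuous spin'' fields, arXiv:2303.04816.
\bibitem{metsaev} R.~R.~Metsaev, Interacting massive/massless continuous-spin fields and integer-spin fields, arXiv:2505.02817.
\bibitem{bdr} B.~Bellazzini, S.~De Angelis, M.~Romano, Continuous-spin particles, on shell, JHEP 05 (2025) 166.
\bibitem{bbfs} T.~Basile, X.~Bekaert, F.~Figueroa, E.~Skvortsov, Spinor-helicity formalism for continuous-spin particles, arXiv:2606.28245.
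\bibitem{bbs} H.-J.~Borchers, D.~Buchholz, B.~Schroer, Polarization-free generators and the S-matrix, Commun. Math. Phys. 219 (2001) 125.
\bibitem{mund} J.~Mund, An algebraic Jost--Schroer theorem for massive theories, Commun. Math. Phys. 315 (2012) 445.
\bibitem{tanimoto} Y.~Tanimoto, Massless Wigner particles in conformal field theory are free, arXiv:1310.4744.
\bibitem{bf} D.~Buchholz, K.~Fredenhagen, A note on the inverse scattering problem in quantum field theory, Commun. Math. Phys. 56 (1977) 91.
\bibitem{b75} D.~Buchholz, Collision theory for massless fermions, Commun. Math. Phys. 42 (1975) 269.
\bibitem{b77} D.~Buchholz, Collision theory for massless bosons, Commun. Math. Phys. 52 (1977) 147.
\bibitem{b90} D.~Buchholz, Harmonic analysis of local operators, Commun. Math. Phys. 129 (1990) 631.
\bibitem{ad} S.~Alazzawi, W.~Dybalski, Compton scattering in the Buchholz--Roberts framework of relativistic QED, Lett. Math. Phys. 107 (2017) 81.
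\bibitem{dh} P.~Duch, A.~Herdegen, Massless asymptotic fields and Haag--Ruelle theory, arXiv:1410.7665.
\bibitem{bw} J.~J.~Bisognano, E.~H.~Wichmann, On the duality condition for quantum fields, J. Math. Phys. 17 (1976) 303.
\bibitem{gl} D.~Guido, R.~Longo, An algebraic spin and statistics theorem, Commun. Math. Phys. 172 (1995) 517.
\bibitem{takesaki} M.~Takesaki, Conditional expectations in von Neumann algebras, J. Funct. Anal. 9 (1972) 306.
\bibitem{rs} M.~Reed, B.~Simon, Methods of Modern Mathematical Physics II, Academic Press (1975).
\end{thebibliography}

\end{document}
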